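\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\inner}[1]{\left\langle#1\right\rangle}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title[Sharp rates for irreversible enzyme reactions]{Sharp dynamics of irreversible enzyme reaction-diffusion systems with arbitrary diffusion coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long time behaviour of the mass action reaction-diffusion system for the irreversible enzyme reaction, in any dimension and for all non-negative diffusion coefficients. If the enzyme or the substrate diffuses, every solution converges exponentially in $L^\infty$, and we find the exact rate and the asymptotic profile. No lower bound on the initial enzyme concentration is needed. This settles, for this system, the two questions left open by Braukhoff, Einav and Tang. If the complex diffuses while the enzyme and the substrate do not, the reaction may stop before the substrate is used up. The limit is then given by a semilinear elliptic problem, and it is approached at the rate $1/t$, which in general cannot be improved.
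\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}
This work concerns the mechanism
\begin{equation}\label{ER}
E+S\underset{k_f}{\overset{k_r}{\leftrightarrows}}C\xrightarrow{k_c}E+P,
\end{equation}
in which an enzyme $E$ binds a substrate $S$ into a complex $C$, which then releases the enzyme together with a product $P$.

\subsection{The setting of the problem}\label{subsec:setting}
Let $\Omega\subset\mathbb R^n$, $n\ge1$, be a bounded connected Lipschitz domain, rescaled so that $|\Omega|=1$. Fix $k_f,k_r,k_c>0$ and $d_e,d_s,d_c,d_p\ge0$, and put $K=k_r+k_c$. The concentrations of the four species solve
\begin{equation}\label{Sys}
\begin{cases}
\p_te-d_e\Delta e=-k_fes+Kc,\\
\p_ts-d_s\Delta s=-k_fes+k_rc,\\
\p_tc-d_c\Delta c=k_fes-Kc,\\
\p_tp-d_p\Delta p=k_cc,
\end{cases}
\qquad x\in\Omega,\ t>0,
\end{equation}
with homogeneous Neumann conditions for the species that diffuse. The initial data $e_0,s_0,c_0,p_0$ are non-negative and bounded. We write $\ov f=\int_\Omega f\,dx$ and $\norm{f}_q=\norm{f}_{L^q(\Omega)}$. The masses
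\begin{equation}\label{laws}
M_0=\ov e+\ov c,\qquad M_1=\ov s+\ov c+\ov p
\end{equation}
are conserved. We always assume that $M_0>0$, as otherwise no reaction takes place.

Let $A=-\Delta$ be the Neumann Laplacian. We denote by $\lambda_1<\lambda_2$ its two smallest distinct positive eigenvalues, and by $\pi_1$ the orthogonal projection on the eigenspace of $\lambda_1$. For $d>0$ and bounded $V$, the lowest eigenvalue of $dA+V$ is denoted by $\sigma(d,V)$.

A \emph{solution} is a mild solution: each component is continuous in time with values in $L^2(\Omega)$, is bounded on bounded time intervals, and satisfies Duhamel's formula. Bounded classical and strong solutions are of this type. Unless we say otherwise, $C,\kappa,\gamma,\delta$ are positive constants which may change from line to line. They depend only on $\Omega$, the coefficients of \eqref{Sys}, $M_0$, and an upper bound for the $L^\infty$ norms of the data.

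\subsection{Known results}\label{subsec:known}
For reversible networks, explicit rates of convergence are usually obtained by the entropy method; see \cite{DF06,FT18}, and \cite{Eli16} for the reversible version of \eqref{ER}. The method has been extended to some systems with a non-diffusing species \cite{EMT20}, to reactions confined to a part of the domain \cite{DPT24}, and to certain irreversible networks other than \eqref{ER} \cite{NT24}. Precise asymptotics for the ordinary differential equations associated with \eqref{ER} can be found in \cite{CS10}.

The closest work, and to our knowledge the best result on the long time behaviour of \eqref{Sys}, is that of Braukhoff, Einav and Tang \cite{BET22}. Using cut-off entropies on $C^{2+\zeta}$ domains, they prove exponential convergence in $L^\infty$ in two cases:
\begin{itemize}
\item all diffusion coefficients are positive;
\item $d_e=d_c=0$, $d_s,d_p>0$, and $e_0+c_0$ is bounded below by a positive constant.
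\end{itemize}
They also indicate that their method applies when only $d_c$ vanishes. Their rate for $s$ has the form $2\gamma/(n(1+\eta))$, where $\eta>0$ is arbitrary and $\gamma$ is explicit but not optimal.

Two questions are left open there. The first is to find the optimal rate, for which they compute a candidate from the linearised system with full diffusion. The second is to remove the lower bound on $e_0+c_0$, which excludes an enzyme immobilised in a part of the vessel. In that situation they give numerical evidence of convergence, and remark that their tools yield qualitative convergence of the entropy.

\subsection{Main results}\label{subsec:main}
For $a>0$ let
\begin{equation}\label{rho}
\rho(a)=\frac12\Big(a+K-\sqrt{(a+K)^2-4ak_c}\Big).
\end{equation}
Then $0<\rho(a)<\min(a,k_c)$, and $\rho$ is the inverse of the increasing function
\[
h(\nu)=\nu\Big(1+\frac{k_r}{k_c-\nu}\Big),\qquad 0\le\nu<k_c.
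\]
Let $m\ge0$ be bounded with $\ov m=M_0$, and assume that $m$ is constant if $d_s=0$. Lemma \ref{lem:eigen} shows that there is exactly one number $\mu=\mu(m)$ for which the Neumann problem
\begin{equation}\label{eigen}
-d_s\Delta\phi+k_fm\phi-k_r\psi=\mu\phi,\qquad -d_c\Delta\psi-k_fm\phi+K\psi=\mu\psi
\end{equation}
has a non-negative, non-zero solution $(\phi,\psi)$. We normalise it by $\ov\phi=1$. If $m$ is constant, then $\mu=\rho(k_fM_0)$ and we take $\phi$ and $\psi$ constant.

\begin{theorem}\label{thm:main}
Assume that $d_e+d_s>0$ and $s_0+c_0\not\equiv0$. Then \eqref{Sys} has a unique global solution, and $e(t)$ converges uniformly to a function $e_\infty\ge0$ with $\ov{e_\infty}=M_0$. We have $e_\infty=M_0$ if $d_e>0$, and $e_\infty=e_0+c_0$ if $d_e=d_c=0$. Let $\mu>0$ and $(\phi,\psi)$ be given by \eqref{eigen} with $m=e_\infty$. The following hold for all $t\ge0$.
\begin{enumerate}[(i)]
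\item The substrate and the complex decay exactly at the rate $\mu$:
\[
C^{-1}\norm{s_0+c_0}_1\ee^{-\mu t}\le\norm{s(t)+c(t)}_1\le\norm{s(t)+c(t)}_\infty\le C\norm{s_0+c_0}_\infty\ee^{-\mu t}.
\]
\item There is a bounded function $\alpha\ge0$ with $\ov\alpha>0$, which is constant if $d_s+d_c>0$, such that
\[
\norm{\ee^{\mu t}s(t)-\alpha\phi}_\infty+\norm{\ee^{\mu t}c(t)-\alpha\psi}_\infty\le C\ee^{-\delta t}.
\]
\item Let $p_\infty=M_1$ if $d_p>0$, and $p_\infty=p_0+k_c\int_0^\infty c\,dt$ if $d_p=0$. For $y\in\{e,p\}$,
\[
\norm{y(t)-y_\infty}_\infty\le C(1+\chi_yt)\,\ee^{-r_yt},\qquad
r_y=\begin{cases}\min(\mu,d_y\lambda_1)&d_y>0,\\ \mu&d_y=0.\end{cases}
\]
Here $\chi_y=1$ if $d_y\lambda_1=\mu$ and $\pi_1(\alpha\psi)\ne0$, and $\chi_y=0$ otherwise. In this item $C$ may also depend on $\mu$.
\end{enumerate}
\end{theorem}

The rates in (iii), including the factor $t$, are optimal as well; see \S\ref{subsec:optimal}.

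\begin{remark}\label{rem:rate}
If $d_e>0$, then $\mu=\rho(k_fM_0)$, whatever the domain and the other diffusion coefficients. This is the rate $\mu_{\mathrm{opt}}$ found for the linearised system in \cite[\S4.3]{BET22}. With full diffusion $\alpha\psi$ is constant, so the factor $t$ allowed for there never occurs.

If $d_e=d_c=0$, then $\mu$ is the unique root in $(0,k_c)$ of
\begin{equation}\label{immobile}
\sigma\Big(d_s,\ \frac{k_c-\mu}{K-\mu}\,k_f(e_0+c_0)\Big)=\mu .
\end{equation}
Whenever $d_s>0$ we have the explicit bounds
\begin{equation}\label{explicit}
\rho\Big(\min\Big(\frac{k_fM_0}2,\frac{d_s\lambda_1M_0}{3\norm{e_\infty}_\infty}\Big)\Big)\le\mu\le\rho(k_fM_0),
\end{equation}
with equality on the right only if $e_\infty$ is constant. For a given amount of enzyme, the uniform distribution is therefore the fastest. These facts follow from Lemmas \ref{lem:heat} and \ref{lem:eigen} and the proof of the latter.
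\end{remark}

The assumption $d_e+d_s>0$ cannot be dropped. Without it a mobile complex can carry the enzyme away from the substrate for good. We write $f_\pm=\max(\pm f,0)$.

\begin{theorem}\label{thm:stall}
Assume that $d_e=d_s=0<d_c$. Then \eqref{Sys} has a unique global solution, and the problem
\begin{equation}\label{elliptic}
d_cAU+(e_0-s_0+k_cU)_+=e_0+c_0
\end{equation}
has a unique solution $U_\infty\in D(A)$. Put
\[
\zeta_\infty=e_0-s_0+k_cU_\infty,\qquad e_\infty=(\zeta_\infty)_+,\qquad s_\infty=(\zeta_\infty)_-.
\]
Let $p_\infty=M_1-\ov{s_\infty}$ if $d_p>0$, and $p_\infty=p_0+k_cU_\infty$ if $d_p=0$. Then
\[
\mathcal D(t):=\norm{e(t)-e_\infty}_\infty+\norm{s(t)-s_\infty}_\infty+\norm{c(t)}_\infty\le\frac C{1+t},
\]
and the same bound holds for $\norm{p(t)-p_\infty}_\infty$. The substrate is used up, that is $s_\infty\equiv0$, if and only if
\begin{equation}\label{criterion}
k_c(k_c+d_cA)^{-1}(s_0+c_0)\ge s_0-e_0 .
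\end{equation}
Suppose in addition that $c\not\equiv0$, and let $\beta=\essinf|\zeta_\infty|$.
\begin{enumerate}[(i)]
\item If $\beta=0$, then $\liminf_{t\to\infty}t\norm{s(t)-s_\infty}_\infty\ge1/k_f$.
\item If $\beta>0$, then $-t^{-1}\log\mathcal D(t)$ converges to the number $\mu_*>0$ defined in \eqref{mustar}.
\end{enumerate}
\end{theorem}

Case (i) does occur for smooth positive $e_0$ and $s_0$. The remaining case $d_e=d_s=d_c=0$ is a family of ordinary differential equations. Both points are discussed in \S\ref{subsec:necessity}.

Our proofs use no entropy. The first step is a pointwise identity, which holds because all the heat semigroups involved commute. It bounds the solution no matter which species diffuse. Comparing two concentrations by inverting their heat operators is an old device for systems with control of mass (see the survey \cite{Pie10}); in \cite{BET22} the bounds for full diffusion are taken from \cite{MT20}.

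The second step uses a decreasing weighted mass of $s$ and $c$, an idea that we take from \cite{BET22}. We compare its dissipation with its value at an \emph{earlier} time. In between, the enzyme and the substrate have mixed as if one of them had diffused with coefficient $d_e+d_s$, and this replaces the lower bound on $e_0+c_0$.

Once $e$ is known to converge exponentially, $(s,c)$ solves an integrable perturbation of a linear cooperative system. We treat it with a principal eigenfunction and Doeblin's classical contraction argument; see \cite{WZ12} for principal eigenvalues of partially diffusive systems, and \cite{CM23} for Doeblin's argument. Theorem \ref{thm:stall} rests on a different observation: the function $\min(e,s)+K\int_t^\infty c$ decreases in time at almost every point of $\Omega$.

\subsection{The structure of the work}
In \S\ref{sec:bounds} we prove uniform bounds and a non-optimal exponential decay. Theorem \ref{thm:main} is proved in \S\ref{sec:sharp} and Theorem \ref{thm:stall} in \S\ref{sec:stall}. We discuss optimality and an example in \S\ref{sec:final}. Standard facts on the heat equation and on local existence are proved in the Appendix.

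\section{Uniform Bounds and the Decay of the Mass}\label{sec:bounds}
The aim of this section is to prove the following two results.

\begin{theorem}\label{thm:bounds}
For all $d_e,d_s,d_c,d_p\ge0$ the system \eqref{Sys} has a unique global solution. It is non-negative, and for all $t\ge0$
\[
\norm{s(t)}_\infty\le\norm{s_0}_\infty+\frac{k_r}{k_c}\norm{s_0+c_0}_\infty,\qquad\norm{e(t)}_\infty+\norm{c(t)}_\infty\le C .
\]
\end{theorem}

\begin{theorem}\label{thm:rough}
If $d_e+d_s>0$, there is a function $e_\infty$ as in Theorem \ref{thm:main} such that $\norm{e(t)-e_\infty}_\infty\le C\ee^{-\gamma t}$.
\end{theorem}

We write $R=k_fes$ and $P_y(t)=\ee^{-td_yA}$, so that $P_y(t)$ is the identity when $d_y=0$. These operators commute, are self-adjoint, preserve positivity, constants and means, and are contractions in every $L^q$. We also write $(P*f)(t)=\int_0^tP(t-\tau)f(\tau)\,d\tau$. By Duhamel's formula, for $d\ge0$ and $N \ge 0$,
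\begin{equation}\label{lower}
\p_tu+dAu\ge-Nu\quad\Longrightarrow\quad u(t+\tau)\ge\ee^{-N\tau}\ee^{-\tau dA}u(t).
\end{equation}
We will often use that $\norm f_n\le\norm f_1^{1/n}\norm f_\infty^{1-1/n}$. The next lemma is proved in Appendix \ref{app}.

\begin{lemma}\label{lem:heat}
Let $d>0$ and $P(t)=\ee^{-tdA}$. The constants below depend only on $\Omega$ and $d$, unless stated otherwise.
\begin{enumerate}[(a)]
\item There is $t_*>0$ such that $P(t)f\ge\frac12\ov f$ for all $f\ge0$ and $t\ge t_*$.
\item The projection $\pi_1$ is bounded on $L^\infty$, and for $t>0$
\begin{gather*}
\norm{P(t)(f-\ov f)}_\infty\le Ct^{-1/2}\ee^{-d\lambda_1t/2}\norm f_n,\\
\norm{P(t)(f-\ov f-\pi_1f)}_\infty\le C\ee^{-d\lambda_2t}\norm f_\infty .
\end{gather*}
\item If $\p_tu+dAu=f$, or if $u\ge0$ and $\p_tu+dAu\le f$, then
\[
\norm{u(t+1)}_\infty\le C\norm{u(t)}_1+C\sup_{t\le\tau\le t+1}\norm{f(\tau)}_n .
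\]
\item If $V\ge0$ is bounded and $\ov V>0$, then
\[
\sigma(d,V)\ge\min\Big(\frac{\ov V}2,\frac{d\lambda_1\ov V}{3\norm V_\infty}\Big),\qquad
\norm{\ee^{-t(dA+V)}f}_\infty\le Ct^{-1/2}\ee^{-\delta t}\norm f_n ,
\]
where $C$ and $\delta$ also depend on $\ov V$ and on an upper bound for $V$.
\item Let $0\le\phi\in D(A)$ and $f=dA\phi$. If $f\ge-N\phi$ and $\norm f_q\le N\norm\phi_q$ for all $1\le q\le\infty$, then $C^{-1}\ov\phi\le\phi\le C\ov\phi$, where $C$ also depends on $N$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:bounds}]
By Lemma \ref{lem:local} there is a unique non-negative solution, which exists as long as it stays bounded. Put $\widehat P_c(t)=\ee^{-k_ct}P_c(t)$ and $J=R-k_rc$. Then
\[
s=P_ss_0-P_s*J,\qquad c=\widehat P_cc_0+\widehat P_c*J .
\]
Convolve the first identity with $\widehat P_c$ and the second with $P_s$, and add. Since the semigroups commute, the terms containing $J$ cancel:
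\begin{equation}\label{key_s}
(P_s*c)(t)+(\widehat P_c*s)(t)=\int_0^t\ee^{-k_c\tau}P_s(t-\tau)P_c(\tau)(s_0+c_0)\,d\tau .
\end{equation}
Both terms on the left are non-negative, and the right hand side is at most $\norm{s_0+c_0}_\infty/k_c$. As $s\le P_ss_0+k_rP_s*c$, the bound on $s$ follows.

The same computation for $e$ and $c$, with $J=R-Kc$, gives
\begin{equation}\label{key_e}
(P_e*c)(t)+(P_c*e)(t)=\int_0^tP_e(t-\tau)P_c(\tau)(e_0+c_0)\,d\tau .
\end{equation}
Hence $X(t):=\sup_{\tau\le t}\norm{e(\tau)}_\infty\le\norm{e_0}_\infty+Kt\norm{e_0+c_0}_\infty$. The equation for $c$ and the bound on $s$ give $\norm{c(t)}_\infty\le C(1+X(t))$. So $c$, and then $p$, are bounded on bounded time intervals, and the solution is global. It remains to bound $X(t)$ for $t\ge1$.

\emph{The case $d_e>0$.} We have $\p_te+d_eAe\le Kc$ and $\ov e,\ov c\le M_0$. Lemma \ref{lem:heat}(c) yields $X\le C+C(1+X)^{1-1/n}$, and so $X\le C$.

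\emph{The case $d_e=d_c=0$.} Here $e+c=e_0+c_0$.

\emph{The case $d_e=0<d_c$.} Let $U(t)=\int_0^tc(\tau)\,d\tau$. Identity \eqref{key_e} reads $U=P_c*(e_0+c_0-e)$, that is
\begin{equation}\label{U}
\p_tU+d_cAU=e_0+c_0-e,\qquad U(0)=0 .
\end{equation}
Moreover $k_c\ov U\le\ov p\le M_1$. Lemma \ref{lem:heat}(c) with $f=e_0+c_0$ shows that $U\le C$, and so $e\le e_0+KU\le C$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rough}]
Let $F=\ov s+\frac{K+k_r}{2K}\,\ov c$. Integrating the equations, we find
\[
F'=-\frac{k_c}{2K}\big(\ov R+K\ov c\big).
\]
Let $t_*$ be given by Lemma \ref{lem:heat}(a) with $d=d_e+d_s$, and let $\tau\in[t_*,t_*+1]$. By Theorem \ref{thm:bounds} we may apply \eqref{lower} to $e$, $s$ and $c$. This gives $\ov c(t+\tau)\ge\kappa\,\ov c(t)$ and
\begin{align*}
\ov R(t+\tau)&\ge\kappa\inner{P_e(\tau)e(t),P_s(\tau)s(t)}\\
&=\kappa\inner{e(t),\ee^{-\tau(d_e+d_s)A}s(t)}\ge\frac\kappa2\,\ov e(t)\,\ov s(t).
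\end{align*}
By \eqref{laws} we have $M_0\ov s\le\ov e\,\ov s+M_1\ov c$. Therefore $-F'(t+\tau)\ge\kappa F(t)$. Integrating in $\tau$ and using that $F$ decreases, we get $F(t+t_*+1)\le(1-\kappa)F(t)$. Thus $s$, $c$ and $R$ decay exponentially in $L^1$ and, being bounded, also in $L^n$.

If $d_e>0$, Duhamel's formula and Lemma \ref{lem:heat}(b) give $\norm{e-\ov e}_\infty\le C\ee^{-\gamma t}$. Since $M_0-\ov e=\ov c$, the claim holds with $e_\infty=M_0$.

If $d_e=0$, then $d_s>0$, and Lemma \ref{lem:heat}(c) shows that $\norm{s}_\infty$ decays exponentially. So does $\norm R_\infty$, and then $\norm c_\infty$ by Duhamel's formula. Hence $\norm{\p_te}_\infty\le C\ee^{-\gamma t}$, which gives the limit $e_\infty$ and the estimate. By \eqref{laws} we have $\ov{e_\infty}=M_0$, and if $d_c=0$ then $e_\infty=e_0+c_0$.
\end{proof}

\section{Convergence to Equilibrium at the Optimal Rate}\label{sec:sharp}
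We begin with the linear system obtained by freezing the enzyme. Fix $m$ with $0\le m\le C$ and $\ov m=M_0$, constant if $d_s=0$, and put $a=k_fm$. The operator
\[
L(u,v)=\big(-d_sAu-au+k_rv,\ -d_cAv+au-Kv\big)
\]
generates a semigroup $T(t)$ on $L^2(\Omega)^2$. It preserves positivity because the coupling coefficients are non-negative. For a pair $z=(u,v)$ we write $\norm z_q=\norm{\,|u|+|v|\,}_q$.

\begin{lemma}\label{lem:eigen}
There are $\mu>0$, $\Phi=(\phi,\psi)$ and $\Phi^*=(\phi^*,\psi^*)$ such that
\[
L\Phi=-\mu\Phi,\qquad L^*\Phi^*=-\mu\Phi^*,\qquad\ov\phi=1,\qquad\inner{\Phi,\Phi^*}=1 .
\]
They satisfy $C^{-1}\le\phi,\phi^*,\psi^*\le C$ and $0\le\psi\le C$, with $\psi\not\equiv0$. No other eigenvalue of $L$ has a non-negative eigenfunction. If $m$ is constant, then $\mu=\rho(\ov a)$ and the four functions can be taken constant. Otherwise
\[
\rho(\sigma(d_s,a))\le\mu<\rho(\ov a).
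\]
\end{lemma}

\begin{proof}
For $0\le\nu\le\rho(\ov a)<k_c$ define
\[
B_\nu=d_cA+k_c-\nu,\qquad G_\nu=(d_sA-\nu)(1+k_rB_\nu^{-1}).
\]
We first find $\mu$ and $\phi\ge0$ with $\ov\phi=1$ such that
\begin{equation}\label{scalar}
G_\mu\phi+a\phi=0 .
\end{equation}
Since $G_\nu1=-h(\nu)$, for constant $m$ we can take $\mu=\rho(\ov a)$ and $\phi=1$.

Suppose that $m$ is not constant, so that $d_s>0$. If $d_c=0$, then $G_\nu$ is a positive multiple of $d_sA-\nu$. If $d_c>0$, then
\[
G_\nu=d_sA-\nu+\frac{k_rd_s}{d_c}-k_r\Big(\nu+\frac{d_s}{d_c}(k_c-\nu)\Big)B_\nu^{-1},
\]
where $B_\nu^{-1}$ preserves positivity. In both cases $G_\nu+a$ is self-adjoint, bounded below and has compact resolvent. Its quadratic form on $H^1(\Omega)$ does not increase when $f$ is replaced by $|f|$. Hence its lowest eigenvalue $\Lambda(\nu)$, which is continuous in $\nu$, has a non-negative eigenfunction.

By the spectral theorem $G_\nu\ge d_sA-h(\nu)$. Together with the test function $1$, this gives
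\[
\sigma(d_s,a)-h(\nu)\le\Lambda(\nu)<\ov a-h(\nu).
\]
The last inequality is strict because $1$ is not an eigenfunction. As $\sigma(d_s,a)>0$, we have $\Lambda(0)>0>\Lambda(\rho(\ov a))$. So $\Lambda$ has a zero $\mu$, and $\sigma(d_s,a)\le h(\mu)<\ov a$. This proves \eqref{scalar} and the bounds on $\mu$.

Now write $B=B_\mu$ and set
\[
\psi=(B+k_r)^{-1}(a\phi),\qquad\psi^*=k_rB^{-1}\phi,\qquad\phi^*=\phi+\psi^* .
\]
The second components of $L\Phi=-\mu\Phi$ and $L^*\Phi^*=-\mu\Phi^*$ are $(B+k_r)\psi=a\phi$ and $(B+k_r)\psi^*=k_r\phi^*$, and they hold by definition. The first components follow from \eqref{scalar}:
\begin{align*}
(d_sA-\mu+a)\phi-k_r\psi&=B(B+k_r)^{-1}(G_\mu\phi+a\phi)=0,\\
(d_sA-\mu)\phi^*+a(\phi^*-\psi^*)&=G_\mu\phi+a\phi=0 .
\end{align*}

We have $\psi\ge0$, and $k_r\norm\psi_q\le\norm a_\infty\norm\phi_q$ for every $q$. If $m$ is not constant, Lemma \ref{lem:heat}(e) applies to $d_sA\phi=(\mu-a)\phi+k_r\psi$ and gives $C^{-1}\le\phi\le C$. The bounds on the other functions follow, since $k_c-\rho(\ov a)\le k_c-\mu\le k_c$. We then rescale $\Phi^*$ so that $\inner{\Phi,\Phi^*}=1$. Finally, a non-negative eigenfunction of $L$ is not orthogonal to $\Phi^*$, so its eigenvalue is $-\mu$.
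\end{proof}

Put $\wt T(t)=\ee^{\mu t}T(t)$ and $\ell(z)=\inner{z,\Phi^*}$, so that $\ell(\wt T(t)z)=\ell(z)$. Define
\[
\Pi z=\begin{cases}\ell(z)\,\Phi&d_s+d_c>0,\\ (z\cdot\Phi^*)\,\Phi&d_s=d_c=0,\end{cases}
\]
where $z\cdot\Phi^*$ is the pointwise scalar product.

\begin{lemma}\label{lem:gap}
For all bounded $z$ and $t\ge0$ we have $\|\wt T(t)z-\Pi z\|_\infty\le C\ee^{-\delta t}\norm z_\infty$.
\end{lemma}

\begin{proof}
If $d_s=d_c=0$, then $L$ is a constant $2\times2$ matrix with the distinct eigenvalues $-\mu$ and $-(a+K-\mu)<-\mu$, and the claim is clear. Assume that $d_s+d_c>0$.

\emph{Step 1: boundedness.} Since $(|f|,0)\le C\norm f_\infty\Phi$, positivity gives $\|\wt T(t)(f,0)\|_\infty\le C\norm f_\infty$. With $g(t)=\ee^{-Kt}P_c(t)g_0$ we have
\[
T(t)(0,g_0)=(0,g(t))+k_r\int_0^tT(t-\tau)(g(\tau),0)\,d\tau .
\]
As $K-\mu>k_r$, it follows that $\|\wt T(t)z\|_\infty\le C\norm z_\infty$ for all bounded $z$.

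\emph{Step 2: a lower bound.} We claim that there is $t_1>0$ such that
\begin{equation}\label{doeblin}
\wt T(t_1)z\ge\kappa\norm z_1(1,0)\qquad\text{for all }z\ge0 .
\end{equation}
Let $(u,v)=T(t)z$. If $d_s>0$, the inequalities $\ov u\,'\ge-\norm a_\infty\ov u+k_r\ov v$ and $\ov v\,'\ge-K\ov v$ give $\ov u(1)\ge\kappa\norm z_1$. Then \eqref{lower} and Lemma \ref{lem:heat}(a) give $u(1+t_*)\ge\kappa\norm z_1$.

If $d_s=0$, then $a$ is a positive constant and $d_c>0$. Exchanging the roles of $u$ and $v$, we get $v\ge\kappa\norm z_1$ for $t\in[1+t_*,2+t_*]$. Since $\p_tu=-au+k_rv$, we conclude that $u(2+t_*)\ge\kappa\norm z_1$.

\emph{Step 3: decay in $L^1$.} Let $\ell(z)=0$, and take absolute values and positive parts componentwise. Then $\ell(z_+)=\ell(z_-)=\frac12\ell(|z|)$, and $\ell(|\cdot|)$ is a norm equivalent to $\norm\cdot_1$. By \eqref{doeblin}, both $\wt T(t_1)z_\pm$ are at least $\kappa\ell(|z|)(1,0)$. Hence
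\[
|\wt T(t_1)z|\le\wt T(t_1)|z|-2\kappa\,\ell(|z|)(1,0).
\]
Applying $\ell$, we get $\ell(|\wt T(t_1)z|)\le(1-2\kappa\ov{\phi^*})\,\ell(|z|)$. We iterate this for $z-\Pi z$, where $z$ is now arbitrary, and obtain $\|\wt T(t)z-\Pi z\|_1\le C\ee^{-\delta t}\norm z_\infty$.

\emph{Step 4: decay in $L^\infty$.} By Steps 1 and 3, $(u,v)=\wt T(t)(z-\Pi z)$ decays exponentially in $L^n$. By Lemma \ref{lem:heat}(c), each diffusing component decays exponentially in $L^\infty$. There is at most one other component. It solves $\p_tv=-(K-\mu)v+au$ if $d_c=0$, or $\p_tu=-(a-\mu)u+k_rv$ if $d_s=0$. The coefficient in brackets is a positive constant in both cases, so this component decays exponentially in $L^\infty$ too.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The existence of the solution and of $e_\infty$ was shown in \S\ref{sec:bounds}. If $d_s=0$, then $d_e>0$ and $e_\infty$ is constant. So the two lemmas above apply with $m=e_\infty$. The function $Y(t)=\ee^{\mu t}(s(t),c(t))$ satisfies
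\begin{equation}\label{duhamel}
Y(t)=\wt T(t)Y(0)+\int_0^t\wt T(t-\tau)b(\tau)\,d\tau,\qquad b=k_f(e-e_\infty)\,\ee^{\mu t}s\,(-1,1).
\end{equation}

\emph{Proof of (i).} By Theorem \ref{thm:rough},
\[
\norm{b(t)}_\infty\le C\ee^{-\gamma t}\norm{Y(t)}_\infty,\qquad|\ell(b(t))|\le C\ee^{-\gamma t}\ell(Y(t)).
\]
The first estimate, the boundedness of $\wt T$ and Gronwall's lemma give $\norm{Y(t)}_\infty\le C\norm{Y(0)}_\infty$. By \eqref{duhamel} we have $\frac d{dt}\ell(Y)=\ell(b)$, so the second estimate gives $\ell(Y(t))\ge C^{-1}\ell(Y(0))$. Since $\ell(Y)$ is comparable to $\norm Y_1$, this proves (i).

\emph{Proof of (ii).} Define $\alpha$ by $\alpha\Phi=\Pi\big(Y(0)+\int_0^\infty b\,d\tau\big)$. It is constant if $d_s+d_c>0$. We have
\[
Y(t)-\alpha\Phi=(\wt T(t)-\Pi)Y(0)+\int_0^t(\wt T(t-\tau)-\Pi)b(\tau)\,d\tau-\Pi\int_t^\infty b(\tau)\,d\tau .
\]
Each term decays exponentially in $L^\infty$, by Lemma \ref{lem:gap} and the bound $\norm b_\infty\le C\ee^{-\gamma t}$. Moreover $\alpha\ge0$ because $Y\ge0$, and $\ov\alpha=\lim_{t\to\infty}\ell(Y(t))>0$.

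\emph{Proof of (iii).} Write the equation for $y\in\{e,p\}$ as $\p_ty+d_yAy=f_y$. By (ii) and Theorem \ref{thm:rough},
\[
\norm{f_y(t)-\ee^{-\mu t}g_y}_\infty\le C\ee^{-(\mu+\delta)t},\qquad g_p=k_c\alpha\psi,\quad g_e=\alpha(K\psi-a\phi).
\]
If $d_y=0$, then $y_\infty-y(t)=\int_t^\infty f_y\,d\tau=O(\ee^{-\mu t})$.

Let $d_y>0$. If $y=e$, then $\psi$ is constant and \eqref{eigen} gives $g_e=\mu\alpha\psi$. So in both cases $g_y$ is a positive multiple of $\alpha\psi$. Split $y=\ov y+\pi_1y+y^\perp$. By \eqref{laws} and (i), $|\ov y-y_\infty|\le C\ee^{-\mu t}$. Since $d_y\lambda_2>r_y$ and $\mu\ge r_y$, Lemma \ref{lem:heat}(b) gives
\[
\|y^\perp(t)\|_\infty\le C\ee^{-d_y\lambda_2t}+C\int_0^t\ee^{-d_y\lambda_2(t-\tau)}\ee^{-\mu\tau}\,d\tau\le C\ee^{-r_yt}.
\]
Finally,
\begin{equation}\label{firstmode}
\pi_1y(t)=\ee^{-d_y\lambda_1t}\Big(\pi_1y_0+\int_0^t\ee^{d_y\lambda_1\tau}\pi_1f_y(\tau)\,d\tau\Big).
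\end{equation}
This is $O(\ee^{-r_yt})$ if $d_y\lambda_1\ne\mu$, and it equals $t\ee^{-\mu t}\pi_1g_y+O(\ee^{-\mu t})$ if $d_y\lambda_1=\mu$. This completes the proof.
\end{proof}

\section{Immobile Enzyme and Substrate}\label{sec:stall}
In this section $d_e=d_s=0<d_c$. For almost every $x$, the functions $e(x,\cdot)$ and $s(x,\cdot)$ are Lipschitz and satisfy their equations as ordinary differential equations. We use the quantities
\[
U=\int_0^tc\,d\tau,\qquad\zeta=e-s=e_0-s_0+k_cU,\qquad w=\min(e,s),
\]
so that $e=w+\zeta_+$ and $s=w+\zeta_-$.

\begin{proof}[Proof of Theorem \ref{thm:stall}]
\emph{Step 1: the limit.} We saw in the proof of Theorem \ref{thm:bounds} that $U\le C$. So $U$ increases to a bounded function $U_\infty$, and $\zeta$ increases to $\zeta_\infty=e_0-s_0+k_cU_\infty$. From $0\le e=e_0+KU-\int_0^tR\,d\tau$ we see that $\int_0^\infty R\,d\tau<\infty$ a.e. Therefore $e$ and $s$ converge a.e., and the product of their limits vanishes. The limits are thus $e_\infty=(\zeta_\infty)_+$ and $s_\infty=(\zeta_\infty)_-$.

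Write Duhamel's formula for \eqref{U} on $[t,t+\tau]$ and let $t\to\infty$. By dominated convergence $U_\infty$ is a stationary mild solution, so $U_\infty\in D(A)$ and $d_cAU_\infty=e_0+c_0-e_\infty$. This is \eqref{elliptic}, and integrating it gives $\ov{e_\infty}=M_0$.

If $U_1$ and $U_2$ solve \eqref{elliptic}, testing the difference of the equations with $U_1-U_2$ shows that $U_1-U_2$ is constant. The constant is zero, because both functions $(e_0-s_0+k_cU_i)_+$ have mean $M_0>0$.

For a function $U$ with $e_0-s_0+k_cU\ge0$, equation \eqref{elliptic} reads $(k_c+d_cA)U=s_0+c_0$. Together with uniqueness, this proves the criterion \eqref{criterion}.

\emph{Step 2: the tail of the complex is controlled by $w$.} Let $Z=U_\infty-U=\int_t^\infty c\,d\tau$, so that $0\le Z\le C$ and $\zeta=\zeta_\infty-k_cZ$. Subtracting \eqref{U} from \eqref{elliptic}, we get
\[
\p_tZ+d_cAZ=e-e_\infty=w-\min(e_\infty,k_cZ).
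\]
Choose $\kappa$ with $\kappa Z\le1$ and $\kappa e_\infty\le k_c$. Then $\min(e_\infty,k_cZ)\ge\kappa e_\infty Z$. Lemma \ref{lem:heat}(d) with $V=\kappa e_\infty$ gives
\begin{equation}\label{Zw}
\norm{Z(t)}_\infty\le C\ee^{-\delta t}+C\int_0^t(t-\tau)^{-1/2}\ee^{-\delta(t-\tau)}\norm{w(\tau)}_n\,d\tau .
\end{equation}

\emph{Step 3: the rate $1/t$.} Let $\xi=w+KZ$. Both $\p_te$ and $\p_ts$ are at most $-R+Kc$, and $\p_tZ=-c$. Hence
\begin{equation}\label{xi}
\p_t\xi\le-R\le-k_fw^2 .
\end{equation}
In particular $\norm{\xi(t)}_n$ is non-increasing. Since $\xi\ge w$ and $|\Omega|=1$, we also have
\[
\frac d{dt}\norm\xi_n^n\le-nk_f\norm w_n^{n+1}.
\]
Put $H(t)=t\norm{\xi(t)}_n$. Integrating the last inequality and using H\"older's inequality in time, we obtain
\[
\int_t^{3t}\norm w_n\,d\tau\le CH(t)^{\frac n{n+1}} .
\]
We now integrate \eqref{Zw} over $[2t,3t]$. As $w$ is bounded, the times $\tau<t$ contribute at most a constant. Therefore, for $t\ge1$,
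\begin{align*}
H(3t)&\le3\int_{2t}^{3t}\big(\norm w_n+K\norm Z_\infty\big)\,d\tau\le C+C\int_t^{3t}\norm w_n\,d\tau\\
&\le C+CH(t)^{\frac n{n+1}}\le C+\tfrac12H(t).
\end{align*}
Since $H\le C$ on $[0,3]$, it follows that $H\le C$ on $[0,\infty)$. So $\norm w_n\le C/(1+t)$, and \eqref{Zw} gives $K\norm Z_\infty\le b_1/(1+t)$ for some constant $b_1$.

Choose $b_2\ge\max(b_1,\norm{\xi(0)}_\infty)$ with $k_f(b_2-b_1)^2\ge b_2$. Wherever $\xi>b_2/(1+t)$ we have $w>(b_2-b_1)/(1+t)$, and so $\p_t\xi\le-b_2/(1+t)^2$ by \eqref{xi}. Hence $w\le\xi\le b_2/(1+t)$ for all $t$.

Both $|e-e_\infty|$ and $|s-s_\infty|$ are at most $w+k_cZ$. Since $R\le Cw$, Duhamel's formula gives $\norm c_\infty\le C/(1+t)$. This proves the bound on $\mathcal D$. If $d_p=0$, then $p_\infty-p=k_cZ$. If $d_p>0$, then $\ov p-p_\infty=\ov{s_\infty}-\ov s-\ov c$, and $\norm{p-\ov p}_\infty\le C/(1+t)$ by Lemma \ref{lem:heat}(b).

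\emph{Step 4: proof of (i).} From now on $c\not\equiv0$, and the constants may depend on the solution. By \eqref{lower} and Lemma \ref{lem:heat}(a), $c$ is bounded below by a positive constant on $\Omega\times[t_1-1,t_1]$ for every large $t_1$. The equations for $e$ and $s$ then give
\begin{equation}\label{positive}
w_*:=\essinf w(t_1)>0 .
\end{equation}
Since $e=s+\zeta\le s+\zeta_\infty$, we have $\p_ts\ge-k_fs(s+\zeta_\infty)$.

Let $\beta=0$ and $\eps>0$. The set $\{|\zeta_\infty|<\eps\}$ has positive measure. On it we have $s_\infty<\eps$ and $s(t)\ge\theta_\eps(t)$ for $t\ge t_1$, where
\[
\theta_\eps'=-k_f\theta_\eps(\theta_\eps+\eps),\qquad\theta_\eps(t_1)=w_* .
\]
Letting $\eps\to0$ with $t$ fixed, we obtain
\[
\norm{s(t)-s_\infty}_\infty\ge\frac1{w_*^{-1}+k_f(t-t_1)},
\]
which proves (i).

\emph{Step 5: proof of (ii).} Let $\beta>0$ and $a=k_f|\zeta_\infty|$. Put $k(x)=k_r$ where $\zeta_\infty>0$, and $k(x)=K$ where $\zeta_\infty<0$. For large $t$ the functions $\zeta$ and $\zeta_\infty$ have the same sign, so that
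\begin{equation}\label{wc}
\p_tw=-\hat aw+kc,\qquad\p_tc+d_cAc=\hat aw-Kc,\qquad\hat a=k_f\max(e,s).
\end{equation}
Here $\norm{\hat a(t)-a}_\infty\le k_f\norm{w+k_cZ}_\infty\to0$. For $0\le\nu<k_f\beta$ define
\begin{equation}\label{mustar}
\Lambda_*(\nu)=\sigma\Big(d_c,\ K-\nu-\frac{ka}{a-\nu}\Big),\qquad\mu_*=\sup\{\nu\in[0,k_f\beta):\Lambda_*(\nu)>0\}.
\end{equation}
The function $\Lambda_*$ is continuous and decreasing. As $K-k=k_c$ on the non-null set $\{\zeta_\infty>0\}$ and $K-k=0$ elsewhere, Lemma \ref{lem:heat}(d) gives $\Lambda_*(0)>0$. So $\mu_*>0$. By Lemma \ref{lem:heat}(e), the non-negative eigenfunction $\psi_\nu$ for $\Lambda_*(\nu)$ lies between two positive constants.

Let $L_*$ be the operator of \eqref{wc} with $a$ in place of $\hat a$. For $0<\nu<\mu_*$ put $\Psi=(k\psi_\nu/(a-\nu),\psi_\nu)$. Then
\[
L_*\Psi=-\nu\Psi-(0,\Lambda_*(\nu)\psi_\nu)\le-\nu\Psi .
\]
Both components of $\Psi$ lie between positive constants. So, for any $\eps\in(0,\nu)$, the function $\ee^{-(\nu-\eps)t}\Psi$ is a supersolution of the cooperative system \eqref{wc} for large $t$. Hence $w$, $c$ and $Z$ are $O(\ee^{-(\nu-\eps)t})$ in $L^\infty$. It follows that $\liminf(-t^{-1}\log\mathcal D)\ge\mu_*$, and that $\norm{\hat a-a}_\infty$ is integrable in time.

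For the converse, note that $\norm w_\infty+\norm c_\infty\le\mathcal D$, because $e_\infty s_\infty=0$. If $\mu_*=k_f\beta$, then \eqref{positive} and $\p_tw\ge-\hat aw$ give $w\ge\kappa\ee^{-a(x)t}$ for large $t$. So $\norm w_\infty\ge\kappa\ee^{-\mu_*t}$.

If $\mu_*<k_f\beta$, then $\Lambda_*(\mu_*)=0$, and $\Psi^*=(a\psi_{\mu_*}/(a-\mu_*),\psi_{\mu_*})$ satisfies $L_*^*\Psi^*=-\mu_*\Psi^*$. The quantity $I=\inner{(w,c),\Psi^*}$ is positive for large $t$ and satisfies
\[
I'\ge-\big(\mu_*+C\norm{\hat a-a}_\infty\big)I .
\]
So $I\ge\kappa\ee^{-\mu_*t}$. In both cases $\mathcal D\ge\kappa\ee^{-\mu_*t}$ for large $t$, which completes the proof.
\end{proof}

\section{Final Remarks}\label{sec:final}

\subsection{Optimality of the rates for the enzyme and the product}\label{subsec:optimal}
In Theorem \ref{thm:main} we have $\ov{e_\infty}-\ov e=\ov c$ and $\ov{p_\infty}-\ov p=\ov s+\ov c$. By (ii), both are asymptotic to positive multiples of $\ee^{-\mu t}$. So neither $e$ nor $p$ ever converges faster than $\ee^{-\mu t}$. If $\chi_y=1$, then \eqref{firstmode} shows that the factor $t$ is present.

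If $0<d_y\lambda_1<\mu$, the bracket in \eqref{firstmode} converges, and the rate $d_y\lambda_1$ is attained whenever the limit is not zero. For $y=p$ this holds for all but one value of $\pi_1p_0$, since $c$ does not depend on $p_0$. For $y=e$ it holds, by (i), if $\pi_1e_0\ne0$, $c_0=0$ and $\norm{s_0}_\infty$ is small enough.

\subsection{The condition $d_e+d_s>0$ is necessary}\label{subsec:necessity}
Let $d_e=d_s=0<d_c$. Take $c_0=0$, a smooth positive non-constant $s_0$, and a small positive constant $e_0$. The function $s_0-k_c(k_c+d_cA)^{-1}s_0$ has mean zero and does not vanish identically. So \eqref{criterion} fails when $e_0$ is small, and $\zeta_\infty$ takes both signs. Since $\Delta U_\infty$ is bounded, $\zeta_\infty$ is continuous in $\Omega$, and therefore $\beta=0$. Part of the substrate survives, and the convergence is exactly of order $1/t$.

Let $d_e=d_s=d_c=0$. Then $(e,s,c)$ evolves independently at each point $x$, and it is stationary where $e_0+c_0=0$. At the other points Theorem \ref{thm:main}, applied to spatially constant data, shows that $s$ and $c$ tend to zero at the rate $\rho(k_f(e_0+c_0)(x))$. The convergence need not be uniform. If $c_0=0$, $s_0=1$ and $e_0>0$ has essential infimum zero, then $s\ge\ee^{-k_fe_0t}$, and so $\norm{s(t)}_\infty\ge1$ for all $t$.

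Thus $(e,s,c)$ converges exponentially in $L^\infty$ for all data with $M_0>0$ if and only if $d_e+d_s>0$.

\subsection{An enzyme immobilised in a part of the vessel}
The simulation in \cite[\S4.4]{BET22} has $\Omega=(0,1)$, $k_f=100$, $k_r=k_c=1$, $d_s=0.02$ and $d_e=d_c=0$. The function $e_0+c_0$ equals $0.2$ on $(0.4,0.6)$ and vanishes elsewhere. Theorem \ref{thm:main} applies, and \eqref{immobile} becomes
\[
\omega_1\tan(0.4\,\omega_1)=\omega_2\tanh(0.1\,\omega_2),\qquad\omega_1^2=50\mu,\qquad\omega_2^2=50\Big(20\,\frac{1-\mu}{2-\mu}-\mu\Big),
\]
with $0<0.4\,\omega_1<\pi/2$. Numerically $\mu\approx0.24$. The same amount of enzyme spread uniformly would give $\rho(4)=3-\sqrt5\approx0.76$.

\subsection{What is not determined}
If $d_e=0$ and $d_s,d_c>0$, we have no closed formula for $e_\infty$ in terms of the data. The exact rate is then $\mu(e_\infty)$, and \eqref{explicit} bounds it from both sides. In Theorem \ref{thm:stall}(ii) we find the exponent, but not a possible subexponential factor. The constants in the upper bounds of Theorem \ref{thm:main} and in the bound $C/(1+t)$ can be traced through the proofs, but we have not tried to optimise them.

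\appendix
\section{Additional Proofs}\label{app}
We use one external result. A bounded Lipschitz domain has the extension property, and so its Neumann heat kernel is bounded by $C_\Omega t^{-n/2}$ for $0<t\le1$; see \cite[Theorem 3.2.9]{Dav89}. By interpolation, $P(t)=\ee^{-tdA}$ with $d>0$ satisfies
\begin{equation}\label{ultra}
\norm{P(t)f}_r\le C\max\Big(1,t^{-\frac n2(\frac1q-\frac1r)}\Big)\norm f_q,\qquad1\le q\le r\le\infty,\quad t>0 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:heat}]
For $t\ge2$ write $P(t)=P(1)P(t-2)P(1)$. Apply \eqref{ultra} to the outer factors and the spectral theorem to the middle one. This gives
\[
\norm{P(t)(f-\ov f)}_\infty\le C\ee^{-d\lambda_1t}\norm f_1,\qquad\norm{P(t)(f-\ov f-\pi_1f)}_\infty\le C\ee^{-d\lambda_2t}\norm f_1 .
\]
The first estimate implies (a). Since $\pi_1=\ee^{d\lambda_1}P(1)\pi_1$, the projection $\pi_1$ maps $L^2$ boundedly into $L^\infty$. With \eqref{ultra} for $t\le2$, this proves (b). Item (c) follows from Duhamel's formula on $[t,t+1]$ and \eqref{ultra} with $r=\infty$ and $q\in\{1,n\}$.

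For (d), note that $\ov V(\ov f)^2\le2\int_\Omega Vf^2\,dx+2\norm V_\infty\|f-\ov f\|_2^2$. By the Poincar\'e inequality and $\ov V\le\norm V_\infty$,
\[
\norm f_2^2=(\ov f)^2+\|f-\ov f\|_2^2\le\frac2{\ov V}\int_\Omega Vf^2\,dx+\frac{3\norm V_\infty}{\lambda_1\ov V}\norm{\nabla f}_2^2 .
\]
This is the bound on $\sigma(d,V)$. The semigroup $\ee^{-t(dA+V)}$ is positive and dominated by $P(t)$, so it satisfies \eqref{ultra}. Its norm on $L^2$ is $\ee^{-\sigma(d,V)t}$, and the factorisation above gives the second estimate in (d).

For (e), \eqref{ultra} shows that $(1+dA)^{-1}=\int_0^\infty\ee^{-t}P(t)\,dt$ maps $L^q$ boundedly into $L^r$ when $\frac1q-\frac1r=\frac1n$. As $\phi=(1+dA)^{-1}(\phi+f)$, we get $\norm\phi_r\le C\norm\phi_q$, and $n$ such steps give $\norm\phi_\infty\le C\ov\phi$. The lower bound follows from (a) and \eqref{lower}, applied to the stationary function $\phi$.
\end{proof}

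\begin{lemma}\label{lem:local}
For all $d_e,d_s,d_c,d_p\ge0$ the system \eqref{Sys} has a unique maximal solution. It is non-negative, and it is global unless its $L^\infty$ norm blows up in finite time.
\end{lemma}

\begin{proof}
Let the data be bounded by $M$, put $N=K+2k_fM$, and let $f_y$ be the right hand side of the equation for $y$. If all four concentrations take values in $[0,2M]$, then $f_y+Ny\ge0$. For $T$ small, depending only on $M$ and the reaction rates, the map with components
\[
\ee^{-Nt}P_y(t)y_0+\int_0^t\ee^{-N(t-\tau)}P_y(t-\tau)(f_y+Ny)(\tau)\,d\tau
\]
therefore preserves the set of measurable functions from $\Omega\times(0,T)$ to $[0,2M]^4$. It is also a contraction in $L^\infty$ on this set, and its fixed point is a solution. Uniqueness among bounded solutions follows from Gronwall's lemma. Since $T$ depends on the data only through $M$, the solution can be continued as long as it is bounded.
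\end{proof}

\end{document}
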